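\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[The range of dispersive decay for the energy-critical NLS]{The range of dispersive decay for the energy-critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to one endpoint, the exponents $p$ for which scattering solutions of the energy-critical nonlinear Schr\"odinger equation with $\dot H^1$ data obey the $L^{p'}\to L^p$ dispersive estimate. For $d=3,4$ the estimate holds for all $2<p\le\infty$. For $d\ge5$ it holds if $2<p<\frac{2d(d-2)}{d^2-4d-4}$, and it fails for generic small data if $p>\frac{2d(d-2)}{d^2-4d-4}$.
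\end{abstract}

\maketitle

\section{Introduction}

We consider the \emph{energy-critical nonlinear Schr\"odinger equation} in dimensions $d\ge3$:
\begin{equation}\label{NLS}\tag{NLS}
\begin{cases} iu_t+\Delta u\pm|u|^{\frac4{d-2}}u=0,\\ u(0)=u_0\in\dot H^1(\R^d).\end{cases}
\end{equation}
The upper sign is focusing and the lower sign is defocusing. Both the equation and its energy
\[
E(u)=\int\tfrac12|\nabla u|^2\mp\tfrac{d-2}{2d}|u|^{\frac{2d}{d-2}}\,dx
\]
are invariant under the rescaling
\begin{equation}\label{scaling}
u(t,x)\mapsto\mu^{\frac{d-2}2}u(\mu^2t,\mu x),\qquad\mu>0.
\end{equation}

The global theory is due to \cite{CKSTT,RV,Visan} in the defocusing case and to \cite{Dodson,KM,KV} in the focusing case, where the threshold is set by $W(x)=(1+\frac{|x|^2}{d(d-2)})^{-\frac{d-2}2}$.

\begin{theorem}[Well-posedness]\label{wp}
Let $u_0\in\dot H^1(\R^d)$. If the equation is focusing, suppose that $\|u_0\|_{\dot H^1}<\|W\|_{\dot H^1}$, that $E(u_0)<E(W)$, and, when $d=3$, that $u_0$ is radial. Then \eqref{NLS} has a unique global solution $u\in C_t\dot H^1_x$, and
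\begin{equation}\label{size}
\|u\|_{L_t^\infty\dot H_x^1(\R\times\R^d)}+\|u\|_{L_{t,x}^{2(d+2)/(d-2)}(\R\times\R^d)}\le K
\end{equation}
with $K$ depending only on $d$ and $E(u_0)$. For small data, $K\lesssim\|u_0\|_{\dot H^1}$.
\end{theorem}

Every solution obeying \eqref{size} scatters: $e^{-it\Delta}u(t)$ converges in $\dot H^1$ to limits $u_\pm$ as $t\to\pm\infty$. Our decay estimates assume only \eqref{size}. They therefore apply also to the nonradial three-dimensional focusing solutions treated in the recent preprint \cite{SZ}.

Free solutions satisfy
\begin{equation}\label{linear}
\|e^{it\Delta}f\|_{L^p}\lesssim|t|^{-d(\frac12-\frac1p)}\|f\|_{L^{p'}},\qquad2\le p\le\infty.
\end{equation}
Kowalski \cite{Kowalski} proved the same bound for \eqref{NLS}, with data in $L^{p'}\cap\dot H^1$, when $d=3$, $2<p\le\infty$ and when $d=4$, $2<p<\infty$. For $d=4$ and $p=\infty$ he required data in the smaller space $\dot B^1_{2,1}$, and the dimensions $d\ge5$ were left open. Our first theorem removes the Besov hypothesis and covers every dimension. For $d\ge5$, put
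\[
p_d=\frac{2d(d-2)}{d^2-4d-4},\qtq{so that}d\Big(\frac12-\frac1{p_d}\Big)=\frac{d+2}{d-2}.
\]
For example, $p_5=30$ and $p_6=6$.

\begin{theorem}\label{main}
Let $d\ge3$ and
\begin{equation}\label{range}
\begin{cases}2<p\le\infty,&\text{if }d\in\{3,4\},\\ 2<p<p_d,&\text{if }d\ge5.\end{cases}
\end{equation}
If $u$ is a global solution to \eqref{NLS} obeying \eqref{size} and $u_0\in L^{p'}$, then
\begin{equation}\label{decay}
\|u(t)\|_{L^p}\le C(K,d,p)\,|t|^{-d(\frac12-\frac1p)}\|u_0\|_{L^{p'}}\qtq{for all}t\neq0.
\end{equation}
\end{theorem}

In particular, the cubic equation on $\R^4$ satisfies $\|u(t)\|_{L^\infty}\le C(K)|t|^{-2}\|u_0\|_{L^1}$. In every dimension, \eqref{range} says precisely that the decay rate is less than the degree $\frac{d+2}{d-2}$ of the nonlinearity. Our second theorem shows that this threshold cannot be raised, even for small data and with a constant depending on the solution.

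\begin{theorem}\label{failure}
Let $d\ge5$ and $p_d<p\le\infty$, and take either sign in \eqref{NLS}. Let $\mathcal B$ be a sufficiently small open ball about the origin in $L^{p'}\cap\dot H^1$. The data $u_0\in\mathcal B$ whose solutions satisfy
\[
\limsup_{t\to\infty}\ t^{d(\frac12-\frac1p)}\|u(t)\|_{L^p}=\infty
\]
form a dense $G_\delta$ subset of $\mathcal B$. Moreover, there is no constant for which \eqref{decay} holds for all Schwartz data in $\mathcal B$.
\end{theorem}

Thus the $L^1\to L^\infty$ estimate holds for \eqref{NLS} if and only if $d\in\{3,4\}$. The only case that we do not decide is $p=p_d$ with $d\ge5$.

The proof of Theorem \ref{main} also handles the final-state problem.

\begin{theorem}\label{final}
Let $d$ and $p$ satisfy \eqref{range}, and let $u$ be a global solution to \eqref{NLS} obeying \eqref{size}. If $u_+\in L^{p'}$, then
\[
\|u(t)\|_{L^p}\le C(K,d,p)\,|t|^{-d(\frac12-\frac1p)}\|u_+\|_{L^{p'}}\qtq{for all}t\ne0.
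\]
The same holds with $u_-$ in place of $u_+$.
\end{theorem}

Two points distinguish our proof of Theorem \ref{main} from that of \cite{Kowalski}. First, we allow estimates that are nonlinear in $\|u(t)\|_{L^p}$ and recover linear dependence on the data by scaling. This makes Lorentz-space Strichartz estimates unnecessary. Second, to reach the rate $|t|^{-2}$ and beyond, we propagate an $L^p$ bound on the entire free evolution of $u(t)$. By Galilean invariance, such a bound survives multiplication by a low-frequency function.

The mechanism behind Theorem \ref{failure} is a collision. Waves of unit width, frequency $L$, and amplitude $L^{-1}$ have bounded energy. If they cross for a time $L^{-1}$, they generate a wave with $L^2$ norm about $L^{-1-\frac{d+2}{d-2}}$. Should this wave focus to the scale $L^{-1}$, its $L^p$ norm would exceed the size $L^{-1}$ of the data exactly when $p>p_d$. The difficulty is to produce a focusing wave from waves that barely focus themselves. We do so through a harmonic of very high order, which is present because the nonlinearity is not a polynomial when $d\ge5$.

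\subsection*{Prior work}
Pointwise decay for smooth, localized data is a classical subject; see, for example, \cite{LS}. For the three-dimensional energy-critical equation, it was established under extra regularity in \cite{FZ,GHS}; see also \cite{FSZ}. Fan, Killip, Vi\c san, and Zhao \cite{FKVZ} obtained estimates of the form \eqref{decay} at critical regularity for the mass-critical equation with $d\le3$. Kowalski \cite{Kowalski} then treated \eqref{NLS}, and his paper is the closest to ours. Later work concerns the mass-critical equation in higher dimensions \cite{QS}, an intercritical equation on $\R^3$ \cite{JSL}, and the quintic equation on $\R^3$ with an inverse-square potential \cite{JL}. To our knowledge, Theorems \ref{main} and \ref{final} are new for $(d,p)=(4,\infty)$ and for all $d\ge5$, and Theorem \ref{failure} is new.

For linear equations with a potential, Goldberg and Vi\c san \cite{GV} showed that limited smoothness of the potential can destroy the $L^1\to L^\infty$ estimate when $d>3$; see \cite{EGG} for finite $p$. In those examples the potential is chosen freely, whereas here the oscillation must be produced by the solution.

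We borrow several ideas. The separation of early and late times and the iteration over intervals of small Strichartz norm follow \cite{FKVZ,Kowalski}. Time scales adapted to the bootstrap norm appear in \cite{FKVZ,QS}. The case $p=\infty$ of Lemma \ref{galilean} is essentially an observation of Journ\'e, Soffer, and Sogge \cite{JSS}. Norms defined by the decay of the free evolution were used by Cazenave and Weissler \cite{CW}, and propagating strong bounds along iterates that converge in a weaker norm goes back to Kato \cite{Kato}. Section \ref{integrable} is a version of Tartar's nonlinear interpolation \cite{Tartar}, which Jiang and Li \cite{JL} applied to dispersive decay using the same truncation of the data.

\subsection*{Notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$. The constant may depend on $d$ and $p$; further dependence is shown by subscripts or stated in the text. We abbreviate $\|f\|_q=\|f\|_{L^q(\R^d)}$ and set
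\[
\alpha=\tfrac4{d-2},\qquad F(z)=|z|^\alpha z,\qquad\sigma=d\big(\tfrac12-\tfrac1p\big),\qquad2^*=\tfrac{2d}{d-2}=\tfrac{\alpha d}2=2+\alpha.
\]
Thus $\sigma\le d/2$ always, and \eqref{range} reads $0<\sigma<1+\alpha$. For $0\le\rho\le d/2$, define $r(\rho)\in[1,2]$ by
\[
\tfrac d{r(\rho)}=\tfrac d2+\rho.
\]
Then $r(1)=(2^*)'$ and $r(\sigma)=p'$.

For $N\in2^\Z$, let $P_{\le N}$ be the usual Littlewood--Paley projection. Its symbol is real and radial, equals $1$ for $|\xi|\le N$, and vanishes for $|\xi|\ge2N$. We put $P_N=P_{\le N}-P_{\le N/2}$, $f_N=P_Nf$, $f_{\le N}=P_{\le N}f$, and $f_{>N}=f-f_{\le N}$. Finally, $\delta_hf=f(\cdot-h)-f$.

\section{Strichartz theory}

\subsection{Linear estimates}
For an interval $I$, let $S(I)$, $R(I)$, and $R'(I)$ be the spaces $L^q(I\times\R^d)$ with $q=\frac{2(d+2)}{d-2}$, $\frac{2(d+2)}d$, and $\frac{2(d+2)}{d+4}$, respectively. Let $s_0$ be an endpoint of $I$, possibly infinite, and let $w(t)=e^{it\Delta}\psi+\int_{s_0}^te^{i(t-s)\Delta}G(s)\,ds$. The Strichartz estimates \cite{KT} and Sobolev embedding give
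\begin{align}
\|w\|_{L_t^\infty L_x^2}+\|w\|_R&\lesssim\|\psi\|_2+\|G\|_{R'+L_t^1L_x^2},\label{str0}\\
\|w\|_{L_t^\infty\dot H_x^1}+\|\nabla w\|_R+\|w\|_S&\lesssim\|\nabla\psi\|_2+\|\nabla G\|_{R'}.\label{str1}
\end{align}
We use these together with H\"older's inequality in the form
\begin{equation}\label{holder}
\big\||f|^\alpha g\big\|_{R'}\le\|f\|_S^\alpha\|g\|_R.
\end{equation}

Bernstein's inequality and \eqref{linear} yield
\begin{equation}\label{bernstein}
\|e^{i\tau\Delta}P_{\le N}G\|_p\lesssim N^{\sigma-\rho}|\tau|^{-\rho}\|G\|_{r(\rho)},\qquad0\le\rho\le\sigma.
\end{equation}
The kernel $\varphi_N$ of $P_N$ is real and has mean zero, so $G_N=\int\varphi_N(h)\delta_hG\,dh$. Consequently,
\begin{equation}\label{differences}
\|G_N\|_q\lesssim_\theta N^{-\theta}\sup_{h\ne0}|h|^{-\theta}\|\delta_hG\|_q,\qquad\theta\ge0,\quad1\le q\le\infty.
\end{equation}

The next estimate, unlike \eqref{bernstein}, has no singularity at $\tau=0$ and loses no derivatives on $g$.

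\begin{lemma}[Low-frequency multiplication]\label{galilean}
Let $2<p\le\infty$, $V\in L^{d/\sigma}$, and $g\in L^2$. For all $\tau\in\R$ and $M\in2^\Z$,
\[
\|e^{i\tau\Delta}(V_{\le M}\,g)\|_p\lesssim M^\sigma\|V\|_{d/\sigma}\|e^{i\tau\Delta}g\|_p.
\]
\end{lemma}

\begin{proof}
Consider the bilinear map $(V,f)\mapsto e^{i\tau\Delta}(V_{\le M}\,e^{-i\tau\Delta}f)$. It sends $L^\infty\times L^2$ to $L^2$ with norm $O(1)$. Expanding $V_{\le M}$ in plane waves and using the Galilean identity
\begin{equation}\label{boost}
e^{i\tau\Delta}[e^{ix\cdot\xi}g](x)=e^{i(x\cdot\xi-\tau|\xi|^2)}[e^{i\tau\Delta}g](x-2\tau\xi),
\end{equation}
we also find
\[
\|e^{i\tau\Delta}(V_{\le M}\,e^{-i\tau\Delta}f)\|_\infty\lesssim\|\widehat{V_{\le M}}\|_1\|f\|_\infty\lesssim M^{d/2}\|V\|_2\|f\|_\infty.
\]
The bilinear Riesz--Thorin theorem with parameter $2\sigma/d$ gives the claim.
\end{proof}

\subsection{Spacetime bounds}
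Let $u$ be a global solution obeying \eqref{size}. Persistence of regularity (see \cite{KVclay,TV}) gives $\|\nabla u\|_{R(\R)}\lesssim_K1$ and, if $u_0\in L^2$,
\begin{equation}\label{mass}
\|u\|_{L_t^\infty L_x^2}+\|u\|_{R(\R)}\lesssim_K\|u_0\|_2.
\end{equation}
Note that $L^{p'}\cap\dot H^1\subset L^{p'}\cap L^{2^*}\subset L^2$. If $\tilde u$ is a second such solution, then
\begin{equation}\label{lipschitz}
\|u-\tilde u\|_{L_t^\infty L_x^2}+\|u-\tilde u\|_{R(\R)}\lesssim_K\|u_0-\tilde u_0\|_2.
\end{equation}
Indeed, one splits $\R$ into $O_K(1)$ intervals on which $\|u\|_S+\|\tilde u\|_S$ is small and applies \eqref{str0} and \eqref{holder} on each.

We shall need to compare $u$ with solutions having different data. In the focusing case these need not be global, so we truncate the equation. For $\lambda\ge0$, let $\pi_\lambda$ be the nearest-point projection of $\C$ onto $\{|z|\le\lambda\}$, and put
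\[
(\Pi w)(t,x)=\pi_{|u(t,x)|}\big(w(t,x)\big).
\]
Since $|\pi_\lambda z-\pi_{\lambda'}z'|\le|z-z'|+|\lambda-\lambda'|$, we have
\begin{equation}\label{Pi}
|\Pi w|=\min(|u|,|w|),\quad|\Pi w-\Pi\tilde w|\le|w-\tilde w|,\quad|\nabla\Pi w|\le|\nabla w|+|\nabla u|
\end{equation}
almost everywhere.

\begin{lemma}[Truncated equation]\label{truncated}
Let $u$ be a global solution obeying \eqref{size} with $u_0\in L^2$, and let $\psi\in H^1$ satisfy $\|\psi\|_{\dot H^1}\le2K$. Then
\begin{equation}\label{tNLS}
iv_t+\Delta v\pm F(\Pi v)=0,\qquad v(0)=\psi,
\end{equation}
has a unique solution $v\in C_tL_x^2\cap R(\R)$. It satisfies
\begin{gather*}
\|v\|_{L_t^\infty\dot H_x^1}+\|\nabla v\|_{R(\R)}+\|v\|_{S(\R)}\lesssim_K1,\\
\|v\|_{L_t^\infty L_x^2}+\|v\|_{R(\R)}\lesssim_K\|\psi\|_2,\qquad\|u-v\|_{L_t^\infty L_x^2}\lesssim_K\|u_0-\psi\|_2.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{holder} and \eqref{Pi},
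\begin{align*}
\|F(\Pi w)-F(\Pi\tilde w)\|_{R'}&\lesssim\|u\|_S^\alpha\|w-\tilde w\|_R,\\
\|\nabla F(\Pi w)\|_{R'}&\lesssim\|u\|_S^\alpha\big(\|\nabla w\|_R+\|\nabla u\|_R\big).
\end{align*}
Split $\R$ into $O_K(1)$ intervals on which $\|u\|_S$ is small, with $0$ among the endpoints. On each in turn, the Picard iterates converge in $C_tL_x^2\cap R$ and remain bounded in the norms of \eqref{str1}. This produces $v$ and the first bound. The same contraction estimate proves \eqref{lipschitz} for any two solutions of the truncated equation in $R(\R)$. Both $0$ and $u$ are such solutions, which gives the other two bounds.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first treat $\sigma>1$, where $|t|^{-\sigma}$ is not integrable at the origin. The integrable case $\sigma<1$ and the borderline $\sigma=1$ then follow by interpolation.

\subsection{Non-integrable case}
Throughout this subsection, $1<\sigma<1+\alpha$. In particular, $p>2^*$. Since also $\sigma\le d/2$, we have $\sigma<7/3$, and $\sigma\ge2$ can occur only for $d\in\{4,5\}$.

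The first lemma controls the part of the Duhamel integral that is far from the time of observation. Its bound is sublinear in $B$.

\begin{lemma}[Early-time interval]\label{early}
If $\|g(s)\|_{H^1}\le K$ and $|s|^\sigma\|g(s)\|_p\le B$ for all nonzero $s\in I$, then
\[
\int_I\|F(g(s))\|_{p'}\,ds\lesssim_KB^{1/\sigma}.
\]
\end{lemma}

\begin{proof}
The exponent $m=(1+\alpha)p'$ lies in $(2,2^*)$, so $\|g(s)\|_m\lesssim K$. With $\beta=(2+\alpha-\sigma)/\sigma$, H\"older's inequality also gives $\|g\|_m^{1+\alpha}\le\|g\|_2^{1+\alpha-\beta}\|g\|_p^\beta$. Hence
\[
\|F(g(s))\|_{p'}\lesssim_K\min\big(1,B|s|^{-\sigma}\big)^\beta.
\]
As $\beta\sigma=2+\alpha-\sigma>1$, the integral of the right side over $\R$ is $O(B^{1/\sigma})$.
\end{proof}

Near the time of observation, the main issue is the high-frequency part of the nonlinearity.

\begin{lemma}[High frequencies]\label{high}
There exist $\delta>0$ and functions $k_N:\R\to[0,\infty]$, for dyadic $N\ge1$, with $\|k_N\|_{L^1(\R)}\lesssim_KN^{-\delta}$ and the following property. Let $\tau\ne0$ and let $f\in H^1$ satisfy $\|f\|_{\dot H^1}\le K$ and $\|f\|_p\le1$. If $\sigma\ge2$, suppose also that $\|e^{i\tau\Delta}f\|_p\le1$ and $\|e^{-i\tau\Delta}f\|_p\le1$. Then
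\[
\|e^{i\tau\Delta}P_NF(f)\|_p\le k_N(\tau).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. Interpolating between $\|\delta_hf\|_2\le K|h|$ and $\|\delta_hf\|_p\le2$ gives
\begin{equation}\label{modulus}
\|\delta_hf\|_q\lesssim|h|^\theta\qtq{when}\tfrac dq=\tfrac dp+\theta\sigma,\quad0\le\theta\le1.
\end{equation}
Define
\[
\Theta(\rho)=\frac{\rho-1+(1+\alpha)(\sigma-1)}\sigma.
\]
Using $d/p=d/2-\sigma$ and $\alpha d/2=2+\alpha$, one checks that
\begin{equation}\label{exponents}
\tfrac d{r(\rho)}=(1+\alpha)\tfrac dp+\Theta(\rho)\sigma\qtq{and}\rho=\alpha\tfrac dp+(\Theta(\rho)-1)\sigma.
\end{equation}
The hypothesis $1<\sigma<1+\alpha$ enters through
\[
\delta_0:=\Theta(1)-(\sigma-1)=\frac{(\sigma-1)(1+\alpha-\sigma)}\sigma>0.
\]
We may therefore fix $\epsilon>0$ and $0<\delta<\min(\delta_0,\frac{3-\sigma}2)$ so small that both values $\rho=1\pm\epsilon$ satisfy
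\[
0<\rho<\min(\sigma,2),\qquad\Theta(\rho)\ge\sigma-\rho+\delta,\qquad
\begin{cases}1\ge\sigma-\rho+\delta,&\text{if }\sigma<2,\\ \Theta(\rho)>1,&\text{if }\sigma\ge2.\end{cases}
\]
Call $G$ \emph{acceptable} if $\|G\|_{r(\rho)}\lesssim N^{\rho-\sigma-\delta}$ for both these values of $\rho$. In that case \eqref{bernstein} gives
\[
\|e^{i\tau\Delta}P_{\le2N}G\|_p\lesssim N^{-\delta}\min\big(|\tau|^{-1-\epsilon},|\tau|^{-1+\epsilon}\big),
\]
which is a bound of the required form. Recall that $P_N=P_{\le2N}P_N$.

\emph{Case 1: $\sigma<2$.} Let $\rho=1\pm\epsilon$. We have $|\delta_hF(f)|\lesssim(|f|+|f(\cdot-h)|)^\alpha|\delta_hf|$. If $\Theta(\rho)\le1$, we place $f$ in $L^p$ and use \eqref{modulus} and the first identity in \eqref{exponents} to obtain $\|\delta_hF(f)\|_{r(\rho)}\lesssim|h|^{\Theta(\rho)}$. If $\Theta(\rho)>1$, the second identity and $\rho<2$ show that $2^*<\alpha d/\rho<p$. Then
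\[
\|\delta_hF(f)\|_{r(\rho)}\lesssim\|f\|_{\alpha d/\rho}^\alpha\|\delta_hf\|_2\lesssim|h|.
\]
In either event, \eqref{differences} shows that $P_NF(f)$ is acceptable.

\emph{Case 2: $\sigma\ge2$.} Now $\alpha\in\{2,\frac43\}$, so $F\in C^2$ and $|D^2F(z)|\lesssim|z|^{\alpha-1}$. Put
\[
E_h=(|f|+|f(\cdot-h)|)^{\alpha-1}|\delta_hf|.
\]
The inequality $\Theta(\sigma)\le2$ is equivalent to $\sigma\le d/2$. Hence $1<\Theta(\rho)\le2$ for $1-\epsilon\le\rho\le\sigma$. By \eqref{modulus} and the second identity in \eqref{exponents},
\begin{equation}\label{Eh}
\|E_h\|_{d/\rho}\lesssim|h|^{\Theta(\rho)-1},\qquad1-\epsilon\le\rho\le\sigma.
\end{equation}
Applying Taylor's theorem in $P_NF(f)=\int\varphi_N(h)\delta_hF(f)\,dh$ gives
\[
P_NF(f)=F_z(f)f_N+F_{\bar z}(f)\overline{f_N}+\mathcal R_N,\qquad|\mathcal R_N|\lesssim\int|\varphi_N(h)|\,E_h\,|\delta_hf|\,dh.
\]
By \eqref{Eh} and $\|\delta_hf\|_2\lesssim|h|$, we have $\|\mathcal R_N\|_{r(\rho)}\lesssim N^{-\Theta(\rho)}$. Thus $\mathcal R_N$ is acceptable.

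The other two terms have the form $Vg$, where $(V,g)$ is $(F_z(f),f_N)$ or $(F_{\bar z}(f),\overline{f_N})$. Since $e^{i\tau\Delta}\bar f=\overline{e^{-i\tau\Delta}f}$, in both cases
\[
\|g\|_2\lesssim N^{-1}\qtq{and}\|e^{i\tau\Delta}g\|_p\lesssim1.
\]
Moreover, $|\delta_hV|\lesssim E_h$. For every $M\in2^\Z$, \eqref{differences} and \eqref{Eh} then give
\begin{equation}\label{VM}
\|V_M\|_{d/\rho}\lesssim M^{1-\Theta(\rho)},\qquad1-\epsilon\le\rho\le\sigma.
\end{equation}
Summing over $M>N$ yields $\|V_{>N}\,g\|_{r(\rho)}\lesssim N^{-\Theta(\rho)}$, so $V_{>N}\,g$ is acceptable.

For $1<M\le N$ we use two estimates: Lemma \ref{galilean}, applied to $V_M=P_{\le2M}V_M$, and \eqref{bernstein} with $\rho=2$. With \eqref{VM}, they give
\begin{equation}\label{twobounds}
\|e^{i\tau\Delta}P_{\le2N}(V_Mg)\|_p\lesssim\min\big(M^{\sigma+1-\Theta(\sigma)},\ \tau^{-2}N^{\sigma-3}M^{1-\Theta(2)}\big).
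\end{equation}
The same bound holds for $V_{\le1}$, with $M=1$ on the right. For the first entry, sum over $M\le1$, noting that $\sigma+1-\Theta(\sigma)>0$. For the second, use $\|V\|_{d/2}\lesssim\|f\|_{2^*}^\alpha\lesssim1$.

Now $\int_\R\min(A,B\tau^{-2})\,d\tau=4\sqrt{AB}$ and $\Theta(\sigma)+\Theta(2)=2\sigma-1+2\delta_0$. The right side of \eqref{twobounds} therefore has integral
\[
4\,(M/N)^{\frac{3-\sigma}2}M^{-\delta_0}.
\]
Its sum over dyadic $1\le M\le N$ is $O(N^{-\delta})$, which proves the lemma.
\end{proof}

\begin{lemma}[Late-time interval]\label{late}
Given $K,\epsilon>0$, there exists $\eta>0$ with the following property. Let $t\in\R$, $A>0$, and let $g:I\to H^1$ satisfy $\|g\|_{S(I)}\le\eta$ and
\[
\|g(s)\|_{\dot H^1}\le K,\qquad\|g(s)\|_p\le A\qtq{for all}s\in I.
\]
If $\sigma\ge2$, suppose also that $\|e^{\pm i(t-s)\Delta}g(s)\|_p\le A$ for both signs and all $s\in I$. Then
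\[
\int_I\|e^{i(t-s)\Delta}F(g(s))\|_p\,ds\le\epsilon A.
\]
\end{lemma}

\begin{proof}
The rescaling \eqref{scaling} preserves the $\dot H^1$ and $S$ norms, and it multiplies both $A$ and the integral by $\mu^{\sigma-1}$. We may thus assume that $A=1$.

Let $\Lambda\ge1$ be dyadic and let $T>0$. By Lemma \ref{high}, the frequencies $N>\Lambda$ of $F(g)$ contribute $O_K(\Lambda^{-\delta})$.

For the remaining frequencies, take $\rho=\frac{3+\sigma}4$, which lies between $1$ and $\min(\sigma,2)$. H\"older's inequality gives
\[
\|\delta_hF(g)\|_{r(\rho)}\lesssim\|g\|_{2^*}^\alpha\|\delta_hg\|_2^{\rho-1}\|\delta_hg\|_{2^*}^{2-\rho}\lesssim_K|h|^{\rho-1}.
\]
By \eqref{bernstein} and \eqref{differences},
\[
\|e^{i(t-s)\Delta}P_NF(g(s))\|_p\lesssim_K|t-s|^{-\rho}N^{\sigma+1-2\rho}=|t-s|^{-\rho}N^{\frac{\sigma-1}2}.
\]
We use this for $N\le\Lambda$ and $|t-s|>T$. For $|t-s|\le T$, we instead use \eqref{bernstein} with $\rho=0$, Cauchy--Schwarz in time, and $\|F(g)\|_{L^2_{t,x}}=\|g\|_S^{1+\alpha}$. Altogether,
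\[
\int_I\|e^{i(t-s)\Delta}F(g(s))\|_p\,ds\lesssim_K\Lambda^{-\delta}+\Lambda^{\frac{\sigma-1}2}T^{1-\rho}+\Lambda^\sigma T^{1/2}\eta^{1+\alpha}.
\]
Choose $\Lambda$ large, then $T$ large, and then $\eta$ small.
\end{proof}

We now prove the non-integrable case of Theorem \ref{main}, along with the variant needed for interpolation. We work with Picard iterates, so no norm has to be assumed finite in advance.

\begin{proposition}\label{iteration}
Let $1<\sigma<1+\alpha$, and let $u$ be a global solution obeying \eqref{size} with $u_0\in L^2$. Suppose that either
\begin{enumerate}
\item[(a)] $v=u$ and $\psi=u_0$, or
\item[(b)] $\sigma<2$, and $v$ and $\psi$ are as in Lemma \ref{truncated}.
\end{enumerate}
If $\psi\in L^{p'}$, then $\|v(t)\|_p\lesssim_K|t|^{-\sigma}\|\psi\|_{p'}$ for all $t\ne0$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the identity in case (a) and $\Pi$ in case (b). We may assume $\psi\neq0$. Rescaling $u$ and $v$ by \eqref{scaling} multiplies $\|\psi\|_{p'}$ and $\sup_t|t|^\sigma\|v(t)\|_p$ by the same factor $\mu^{-1-\sigma}$. We may thus assume that $\|\psi\|_{p'}=1$, and then $\|\psi\|_2\lesssim_K1$. Define
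\begin{align*}
\|w\|_{Z(I)}&=\|w\|_{S(I)}+\|w\|_{R(I)}+\|\nabla w\|_{R(I)},\\
\|w\|_{X(I)}&=\sup_{s\in I}\ \sup_{t\ne0}\ |t|^\sigma\|e^{i(t-s)\Delta}w(s)\|_p.
\end{align*}
By \eqref{mass} and Lemma \ref{truncated}, $\|v\|_{L_t^\infty H_x^1}+\|v\|_{Z(\R)}\lesssim_K1$. It suffices to prove that $\|v\|_{X(\R)}\lesssim_K1$.

Let $\eta=\eta(K)\in(0,1)$ be small and $B_0=B_0(K)$ be large. Split $\R$ into $O_K(1)$ closed intervals, with $0$ among the endpoints, on each of which
\[
\|v\|_{Z(I)}+\|\nabla u\|_{R(I)}\le\eta.
\]
Let $I$ be one of them, let $s_0$ be an endpoint of $I$, and put $z(t)=e^{i(t-s_0)\Delta}v(s_0)$. We claim that for $B\ge B_0$,
\begin{equation}\label{step}
\sup_{t\ne0}|t|^\sigma\|z(t)\|_p\le\tfrac12B\quad\Longrightarrow\quad\|v\|_{X(I)}\le B.
\end{equation}
At $s_0=0$, the hypothesis holds for a suitable $B=O_K(1)$ by \eqref{linear}. The conclusion on one interval supplies the hypothesis on the next, with $B$ doubled. Hence \eqref{step} implies the proposition.

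To prove \eqref{step}, define on $I$
\[
\Phi(w)(s)=z(s)\pm i\int_{s_0}^se^{i(s-s')\Delta}F(\mathcal Tw(s'))\,ds',\qquad w_0=z,\qquad w_{k+1}=\Phi(w_k).
\]
If $\|w\|_Z\le3\eta$, then $\|\mathcal Tw\|_Z\le4\eta$ by \eqref{Pi}. For small $\eta$, \eqref{str0}--\eqref{holder} then give
\begin{gather*}
\|\Phi(w)-z\|_Z+\|\Phi(w)-z\|_{L_t^\infty H_x^1}\le C\eta^{1+\alpha}\le\eta,\\
\|\Phi(w)-\Phi(v)\|_{L_t^\infty L_x^2}+\|\Phi(w)-\Phi(v)\|_R\le\tfrac12\|w-v\|_R.
\end{gather*}
Since $\Phi(v)=v$, the first estimate shows that $\|z\|_Z\le2\eta$. By induction, $\|w_k\|_Z\le3\eta$ for all $k$, and $w_k\to v$ in $L_t^\infty L_x^2$. In addition, $g=\mathcal Tw_k$ satisfies
\[
\|g\|_{S(I)}\le3\eta\qtq{and}\|g\|_{L_t^\infty H_x^1}\le K_1,
\]
where $K_1$ depends on $K$ but not on $\eta$.

We show by induction that $\|w_k\|_{X(I)}\le B$. This is clear for $k=0$. Assume it for some $k$, and fix $t\ne0$. Since $|g|\le|w_k|$, we have $|s|^\sigma\|g(s)\|_p\le B$. By \eqref{linear} and Lemma \ref{early},
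\[
\int_{I\cap\{|t-s|\ge|t|/4\}}\|e^{i(t-s)\Delta}F(g(s))\|_p\,ds\le C(K_1)B^{1/\sigma}|t|^{-\sigma}\le\tfrac14B|t|^{-\sigma},
\]
provided that $B_0$ is large.

If $|t-s|<|t|/4$, then $|s|$ and $|2s-t|$ are at least $|t|/2$. With $A=2^\sigma B|t|^{-\sigma}$, it follows that $\|g(s)\|_p\le A$. When $\sigma\ge2$ we are in case (a), so $g=w_k$. Using the $X$ norm at the times $t$ and $2s-t$ then gives $\|e^{\pm i(t-s)\Delta}g(s)\|_p\le A$. Lemma \ref{late} with $\epsilon=2^{-\sigma-2}$ now shows that
\[
\int_{I\cap\{|t-s|<|t|/4\}}\|e^{i(t-s)\Delta}F(g(s))\|_p\,ds\le\tfrac14B|t|^{-\sigma},
\]
provided that $\eta$ is small in terms of $K_1$.

Finally,
\[
e^{i(t-s)\Delta}w_{k+1}(s)=z(t)\pm i\int_{s_0}^se^{i(t-s')\Delta}F(g(s'))\,ds',
\]
so $\|w_{k+1}\|_{X(I)}\le B$. The $L^p$ norm is lower semicontinuous under $L^2$ convergence, and \eqref{step} follows on letting $k\to\infty$.
\end{proof}

\subsection{Integrable and borderline cases}\label{integrable}

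\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{iteration}(a), only $0<\sigma\le1$ remains. Rescale so that $\|u_0\|_{p'}=1$. Fix $q$ with
\[
1<d\big(\tfrac12-\tfrac1q\big)<\min\big(\tfrac32,1+\alpha\big),
\]
so that $p<q<\infty$. For $\lambda>0$, let $\psi_\lambda=u_0-\pi_\lambda u_0$. Then $\|\psi_\lambda\|_{\dot H^1}\le2K$, $|\psi_\lambda|=(|u_0|-\lambda)_+$, and $|u_0-\psi_\lambda|=\min(|u_0|,\lambda)$. Put
\[
A_0(\lambda)=\lambda^{p'-2}\|u_0-\psi_\lambda\|_2^2,\qquad A_1(\lambda)=\lambda^{p'-q'}\|\psi_\lambda\|_{q'}^{q'}.
\]
Because $q'<p'<2$, we have $A_1\le1$, and Fubini's theorem gives
\begin{equation}\label{fubini}
\int_0^\infty\big(A_0(\lambda)+A_1(\lambda)\big)\frac{d\lambda}\lambda\lesssim\|u_0\|_{p'}^{p'}=1.
\end{equation}

Let $v_\lambda$ solve \eqref{tNLS} with data $\psi_\lambda$. Lemma \ref{truncated} and Proposition \ref{iteration}(b), the latter with exponent $q$, yield
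\[
\|u(t)-v_\lambda(t)\|_2^2\lesssim_K\lambda^{\frac{p-2}{p-1}}A_0(\lambda),\qquad\|v_\lambda(t)\|_q^q\lesssim_K|t|^{-\frac{d(q-2)}2}\lambda^{\frac{p-q}{p-1}}A_1(\lambda).
\]
Given $y>0$, choose $\lambda=(y|t|^{d/2})^{1-p}$. By Chebyshev's inequality,
\begin{align*}
\big|\{|u(t)|>2y\}\big|&\le y^{-2}\|u(t)-v_\lambda(t)\|_2^2+y^{-q}\|v_\lambda(t)\|_q^q\\
&\lesssim_Ky^{-p}|t|^{-\sigma p}\big(A_0(\lambda)+A_1(\lambda)\big).
\end{align*}
Integrating against $y^{p-1}dy$ and using \eqref{fubini}, we obtain $\|u(t)\|_p^p\lesssim_K|t|^{-\sigma p}$.
\end{proof}

\section{Plane-wave theory}\label{plane}

This section provides the two algebraic ingredients of Theorem \ref{failure}. The first factors a polynomial phase into free waves whose Fourier coefficients have comparatively small $\ell^1$ norm. The second shows that the nonlinearity can form their product.

Fix an odd integer $n\ge3$. For a large integer $b$, set
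\begin{equation}\label{parameters}
\lambda=b^{n^2},\qquad D=b^{n+2},\qquad L=\lambda D,\qquad\kappa=\tfrac{n^2+1}2.
\end{equation}
Note that $b^{2\kappa}=b\lambda$ and $b^\kappa\le\lambda$. In this section and the next, constants may depend on $n$ but never on $b$.

\begin{definition}
A function $g:\R\to\C$, depending on $b$, is \emph{sparse} if it is a countable sum $g(y)=\sum_\xi c_\xi e^{i\xi y}$ with $\xi\in\R$ and
\begin{equation}\label{sparse}
\sum_\xi|c_\xi|\big(1+|\xi|/\lambda\big)^m\lesssim_mb^n\qtq{for all}m\ge0.
\end{equation}
We define $e^{it\partial_y^2}g$ term by term.
\end{definition}

\begin{lemma}[Digit factorization]\label{digits}
There is a nonempty finite set $\mathcal W$, depending only on $n$, with the following property. Let $Q$ be a real polynomial of degree at most $n$ with coefficients $O(1)$. Then there exist sparse functions $g_\nu^\pm(y)$ and functions $\tilde g_\nu^\pm(t,y)$ of modulus at most $1$, for $\nu\in\mathcal W$, such that whenever $|t|\le1/L$,
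\begin{align}
e^{it\partial_y^2}g_\nu^\pm(y)&=\tilde g_\nu^\pm(t,y)+O(b^{-1}),&&y\in\R,\label{digits1}\\
\prod_{\nu\in\mathcal W}\tilde g_\nu^+(t,y)\overline{\tilde g_\nu^-(t,y)}&=\Xi(y)e^{i\lambda Q(y)}+O(b^{-1}),&&0\le y<1.\label{digits2}
\end{align}
Here $0\le\Xi\le1$, and $\{y\in[0,1):\Xi(y)\neq1\}$ has measure at most $\frac1{8(n+1)}$.
\end{lemma}

\begin{proof}
For $y\in\R$ and $k\ge1$, let $y_k\in\{0,\dots,b-1\}$ be the residue of $\lfloor b^ky\rfloor$ modulo $b$. Let $\mathcal W$ be the set of words $\nu=(k_1,\dots,k_m)$ of length $0\le m=|\nu|\le n$ in the letters $1,\dots,\kappa$, and put
\[
\mu_\nu(y)=\prod_{r=1}^my_{k_r}b^{-k_r}.
\]
For $0\le y<1$, the number $y_*=\sum_{k=1}^\kappa y_kb^{-k}$ satisfies $|y-y_*|\le b^{-\kappa}$ and $y_*^m=\sum_{|\nu|=m}\mu_\nu(y)$. Write $Q(y)-yQ'(y)=\sum_{m=0}^nA_my^m$ and $Q'(y)=\sum_{m=0}^nB_my^m$. Since $\lambda b^{-2\kappa}=b^{-1}$, first-order Taylor expansion at $y_*$ gives
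\begin{equation}\label{taylor}
\lambda Q(y)=\sum_{\nu\in\mathcal W}\lambda\big(A_{|\nu|}+B_{|\nu|}y\big)\mu_\nu(y)+O(b^{-1}),\qquad0\le y<1.
\end{equation}

Fix $\chi_0\in C_c^\infty((0,1))$ with $0\le\chi_0\le1$, equal to $1$ on all of $[0,1]$ except a set of measure at most $\frac1{8\kappa(n+1)}$. Let $\chi$ be its $1$-periodic extension. Put $\chi_\nu(y)=\prod_k\chi(b^ky)$, the product being over the distinct letters of $\nu$. For $y\in\R$, define
\begin{align*}
g_\nu^\pm(y)&=\chi_\nu(y)\exp\big(\pm\tfrac i2\lambda(A_{|\nu|}+B_{|\nu|}y)\mu_\nu(y)\big),\\
\tilde g_\nu^\pm(t,y)&=g_\nu^\pm(y)\exp\big(-\tfrac{it}4\lambda^2B_{|\nu|}^2\mu_\nu(y)^2\big).
\end{align*}
These are smooth, since $\chi_\nu$ vanishes near the jumps of $\mu_\nu$. The time-dependent phase cancels in $\tilde g_\nu^+\overline{\tilde g_\nu^-}$. Thus \eqref{taylor} gives \eqref{digits2} with $\Xi=\prod_\nu\chi_\nu^2$, and a union bound over $1\le k\le\kappa$ gives the claim about $\Xi$.

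It remains to prove sparseness and \eqref{digits1}. Fix $\nu$ and let $k_*$ be its largest letter, with $k_*=0$ for the empty word. Then $0\le\mu_\nu\le b^{1-k_*}$. Summing over the at most $b^n$ possible values $\mathbf a=(a_k)$ of the digits that occur in $\nu$, we write
\[
g_\nu^\pm(y)=\sum_{\mathbf a}G_{\mathbf a}(y)e^{\pm i(\vartheta_{\mathbf a}+\eta_{\mathbf a}y)},\qquad G_{\mathbf a}(y)=\prod_k\sum_{j\in\Z}\chi_0(b^ky-a_k-bj).
\]
Here $\vartheta_{\mathbf a}$ and $\eta_{\mathbf a}$ are the values of $\frac12\lambda A_{|\nu|}\mu_\nu$ and $\frac12\lambda B_{|\nu|}\mu_\nu$ on the support of $G_{\mathbf a}$. In particular, $|\eta_{\mathbf a}|\lesssim\lambda\min(1,b^{1-k_*})$.

By Poisson summation, the $k$th factor of $G_{\mathbf a}$ has frequencies $2\pi jb^{k-1}$, $j\in\Z$, with coefficients $O_m(b^{-1}(1+|j|/b)^{-m})$ for every $m$. Hence $G_{\mathbf a}=\sum_\zeta c_\zeta e^{i\zeta y}$ with
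\[
\sum_\zeta|c_\zeta|\big(1+b^{-k_*}|\zeta|\big)^m\lesssim_m1.
\]
As $b^{k_*}\le\lambda$, this proves that $g_\nu^\pm$ is sparse. It also gives
\begin{align*}
\Big|e^{it\partial_y^2}\big[G_{\mathbf a}e^{\pm i\eta_{\mathbf a}y}\big]-G_{\mathbf a}e^{\pm i\eta_{\mathbf a}y-it\eta_{\mathbf a}^2}\Big|&\le|t|\sum_\zeta|c_\zeta|\big(\zeta^2+2|\zeta\eta_{\mathbf a}|\big)\\
&\lesssim|t|\big(b^{2k_*}+b\lambda\big)\lesssim|t|b\lambda.
\end{align*}
For $|t|\le1/L$, the sum of these errors over $\mathbf a$ is $O(b^{n+1}/D)=O(b^{-1})$.
\end{proof}

Next, let $J\ge1$. For $\theta=(\theta_\iota^\pm)_{1\le\iota\le J}\in(\R/2\pi\Z)^{2J}$, put $e(\theta)=\exp(-i\sum_\iota(\theta_\iota^+-\theta_\iota^-))$. For $z_0\in\C$ and $\mathbf z=(z_\iota^\pm)\in\C^{2J}$, define
\[
H(z_0,\mathbf z)=\int e(\theta)\,F\Big(z_0+\sum_{\iota,\pm}e^{i\theta_\iota^\pm}z_\iota^\pm\Big)\,d\theta,
\]
where $d\theta$ is the normalized Haar measure.

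\begin{lemma}[High harmonics]\label{harmonics}
Let $d\ge5$. The function $H$ is locally Lipschitz, and
\begin{equation}\label{Hbound}
|H(z_0,\mathbf z)|\lesssim_J(|z_0|+|\mathbf z|)^\alpha\min_{\iota,\pm}|z_\iota^\pm|.
\end{equation}
There exist $c_J\in\R\setminus\{0\}$ and $\beta=\beta(J,d)>0$ such that if $\max|z_\iota^\pm|\le\beta$, then
\begin{equation}\label{Hmain}
H(1,\mathbf z)=c_J\big(1+\mathcal E(\mathbf z)\big)\prod_\iota z_\iota^+\overline{z_\iota^-}\qtq{with}|\mathcal E(\mathbf z)|\le\tfrac12.
\end{equation}
\end{lemma}

\begin{proof}
The integral vanishes if any $z_\iota^\pm$ is zero. Together with $|DF(z)|\lesssim|z|^\alpha$, this proves the first two claims. For $|\zeta|<1$,
\[
F(1+\zeta)=\sum_{j,k\ge0}\binom{1+\alpha/2}j\binom{\alpha/2}k\zeta^j\bar\zeta^k.
\]
Substitute $\zeta=\sum e^{i\theta_\iota^\pm}z_\iota^\pm$. The monomials that survive integration against $e(\theta)$ are $\prod_\iota z_\iota^+\overline{z_\iota^-}$ times a monomial in the $|z_\iota^\pm|^2$. The one of lowest degree has coefficient
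\[
c_J=(J!)^2\binom{1+\alpha/2}J\binom{\alpha/2}J.
\]
This is nonzero because $\alpha/2=\frac2{d-2}$ is not an integer. The series converges absolutely near $\mathbf z=0$, so \eqref{Hmain} holds for small $\beta$.
\end{proof}

\section{Proof of Theorem \ref{failure}}

We first construct smooth solutions for which the constant in \eqref{decay} is large. Scaling and a Baire category argument then give the theorem.

\begin{proposition}\label{inflation}
Let $d\ge5$ and $\sigma>1+\alpha$. Fix an odd integer $n>9/c$, where
\[
c=\min\big(\sigma-1-\alpha,\ \tfrac\alpha2(1-\tfrac1\sigma)\big)\in(0,1),
\]
and adopt the parameters \eqref{parameters}. For all large $b$, there exist a Schwartz function $u_0$ and a time $t_b\in[\frac12,2]$ such that the solution to \eqref{NLS} satisfies
\[
\|u_0\|_{\dot H^1}\lesssim b^{-1},\qquad\|u_0\|_{p'}\lesssim(bL)^{-1},\qquad\|u(t_b)\|_p>L^{-1}.
\]
\end{proposition}

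\begin{proof}
We prescribe the data at time $-1$ and translate in time at the end. Write $\tau=Lt$ and $t_*=1/\lambda$. The collision will take place in
\[
\Omega=\{(t,x):|\tau|\le1,\ x\in[-1,2]^d\},
\]
and its output will focus at time $t_*$.

\emph{Step 1: the focusing wave.} With $\gamma(t)=1-\lambda t+i/\lambda$, the Gaussian
\[
v(t,x)=\gamma(t)^{-d/2}\exp\Big(-\frac{i\lambda|x|^2}{4\gamma(t)}\Big)
\]
solves $iv_t+\Delta v=0$, and $|v|=|\gamma|^{-d/2}\exp(-|x|^2/(4|\gamma|^2))$. Therefore, for $|t|\le1$,
\begin{equation}\label{vnorms}
\|v(t)\|_{r(\rho)'}\lesssim|\gamma(t)|^{-\rho},\qquad\|v(t)\|_1\lesssim\lambda^{d/2},\qquad\|v(t_*)\|_{p'}\lesssim\lambda^{-\sigma}.
\end{equation}
On $\Omega$ we have $\gamma=1-\tau/D+i/\lambda$. Since $\lambda D^{1-n}=b^{2-n}\le b^{-1}$, it follows that $\lambda/\gamma=\lambda\sum_{k=0}^{n-2}(\tau/D)^k-i+O(b^{-1})$. Thus, on $\Omega$,
\begin{equation}\label{vphase}
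v=e^{-|x|^2/4}\exp\Big(i\lambda\sum_{j=1}^d\Psi(x_j,\tau)\Big)+O(b^{-1}),\qquad\Psi(y,\tau)=-\frac{y^2}4\sum_{k=0}^{n-2}\frac{\tau^k}{D^k}.
\end{equation}
By the Vandermonde determinant, the polynomials $(y-2l\tau)^k$, $0\le l\le k$, span the homogeneous polynomials of degree $k$ in $(y,\tau)$. Hence
\begin{equation}\label{ridge}
\Psi(y,\tau)=\sum_{l=0}^nQ_l(y-2l\tau)
\end{equation}
for real polynomials $Q_l$ of degree at most $n$ with coefficients $O(1)$.

\emph{Step 2: the colliding waves.} Apply Lemma \ref{digits} to each $Q_l$ to obtain $g_{l,\nu}^\pm$ and $\tilde g_{l,\nu}^\pm$; the function $\Xi$ constructed there is the same for all $l$. Let $U=[0,1]^d$. Fix $\phi\in C_c^\infty((0,1)^d)$ with $0\le\phi\le1$ and $\phi=1$ on $[\frac14,\frac34]^d$, and fix $\phi_0\in C_c^\infty(\R^d)$ with $\phi_0=1$ on $U$.

Our indices are the triples $\iota=(j,l,\nu)$ with $1\le j\le d$, $0\le l\le n$, and $\nu\in\mathcal W$. Their number $J$ is independent of $b$. Let $\omega_\iota=l\mathbf e_j$, where $\mathbf e_j$ is the $j$th coordinate vector, and define
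\[
w_0(t)=e^{it\Delta}\phi_0,\qquad w_\iota^\pm(t)=e^{it\Delta}\big[e^{iL\omega_\iota\cdot x}g_{l,\nu}^\pm(x_j)\phi(x)\big].
\]
Expanding $g_{l,\nu}^\pm=\sum c_\xi e^{i\xi y}$ and using \eqref{boost}, we have
\begin{equation}\label{expansion}
w_\iota^\pm(t,x)=\sum_\xi c_\xi e^{i(\zeta_\xi\cdot x-t|\zeta_\xi|^2)}[e^{it\Delta}\phi](x-2t\zeta_\xi),\qquad\zeta_\xi=L\omega_\iota+\xi\mathbf e_j.
\end{equation}
By \eqref{sparse}, for $|t|\le1$ and $1\le q\le\infty$,
\begin{equation}\label{wnorms}
\|w_\iota^\pm(t)\|_q\lesssim b^n\qtq{and}\|\nabla w_\iota^\pm(t)\|_2\lesssim Lb^n.
\end{equation}
The same bounds hold for $w_0$. Let $\mathbf w=(w_\iota^\pm)$ and take $\beta$ from Lemma \ref{harmonics}. In the next two steps we prove that, for large $b$,
\begin{equation}\label{correlation}
\bigg|\int_{-1}^{t_*}\int_{\R^d}H(w_0,\beta\mathbf w)\,\bar v\,dx\,dt\bigg|\gtrsim L^{-1}.
\end{equation}

\emph{Step 3: the contribution of $\Omega$.} For $|\tau|\le1$,
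\[
[e^{it\Delta}\phi](x-2t\zeta_\xi)=\phi(x-2\tau\omega_\iota)+O\big((1+|\xi|)/L\big).
\]
These errors contribute $O(b^n\lambda/L)=O(b^{-2})$ to \eqref{expansion}. By \eqref{digits1}, we conclude that $w_\iota^\pm=\tilde w_\iota^\pm+O(b^{-1})$ on $\Omega$, where
\[
\tilde w_\iota^\pm=e^{i(L\omega_\iota\cdot x-tL^2|\omega_\iota|^2)}\phi(x-2\tau\omega_\iota)\,\tilde g_{l,\nu}^\pm(t,x_j-2l\tau).
\]
Similarly, $w_0=\phi_0+O(b^{-1})$. Where $\phi(x-2\tau\omega_\iota)\ne0$, we have $0<x_j-2l\tau<1$. Thus \eqref{digits2} and \eqref{ridge} give
\[
\prod_\iota\tilde w_\iota^+\overline{\tilde w_\iota^-}=\Gamma\exp\Big(i\lambda\sum_j\Psi(x_j,\tau)\Big)+O(b^{-1}),
\]
where
\[
\Gamma=\prod_\iota\phi(x-2\tau\omega_\iota)^2\prod_{j,l}\Xi(x_j-2l\tau)\in[0,1].
\]
For $x\in U$ we have $\phi_0(x)=1$, and \eqref{Hmain} applies to $H(\phi_0,\beta\tilde{\mathbf w})$. For $x\notin U$, the $\tilde w_\iota^\pm$ with $l=0$ vanish, and so do $H(\phi_0,\beta\tilde{\mathbf w})$ and $\Gamma$. Using the Lipschitz continuity of $H$ and \eqref{vphase}, we find that throughout $\Omega$,
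\[
\operatorname{Re}\big[c_J^{-1}H(w_0,\beta\mathbf w)\,\bar v\big]\ge\tfrac12\beta^{2J}e^{-|x|^2/4}\,\Gamma-O(b^{-1}).
\]
If $|\tau|\le\frac1{16n}$ and $x\in[\frac38,\frac58]^d$, all the factors $\phi$ in $\Gamma$ equal $1$. The factors $\Xi$ also equal $1$ once each $x_j$ avoids a set of measure at most $\frac18$. Hence $\Gamma=1$ on a subset of $\Omega$ of measure $\gtrsim L^{-1}$. Since $|\Omega|\lesssim L^{-1}$, the integral over $\Omega$ has modulus $\gtrsim L^{-1}$ for large $b$.

\emph{Step 4: the complement of $\Omega$.} Let $|t|\le1$ and $(t,x)\notin\Omega$. For at least one $\omega\in\{0,\mathbf e_1\}$,
\[
\varrho:=\dist(x-2\tau\omega,U)\ge\tfrac14(1+|\tau|).
\]
For $|\tau|\le1$ one may take $\omega=0$. For $|\tau|>1$ this follows from $\dist(U,U+2\tau\mathbf e_1)\ge|\tau|$. Choose $\iota$ with $\omega_\iota=\omega$.

Integration by parts in the kernel representation of $e^{it\Delta}$ gives
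\[
|e^{it\Delta}\phi(y)|\lesssim_m\big(|t|/\dist(y,U)\big)^m\qtq{for}|t|\le1,\quad\dist(y,U)\ge\tfrac18.
\]
As $|t|/\varrho\le4/L$, the terms of \eqref{expansion} with $4|t\xi|\le\varrho$ contribute $O_m(b^nL^{-m})$. The other terms have $|\xi|\ge L/16$, and so contribute $O_m(b^nD^{-m})$ by \eqref{sparse}. By \eqref{Hbound}, \eqref{wnorms}, and \eqref{vnorms}, the complement of $\Omega$ contributes $O_m(b^{n(1+\alpha)}D^{-m}\lambda^{d/2})$ to the integral. This is $o(L^{-1})$ for large $m$, and \eqref{correlation} follows.

\emph{Step 5: the nonlinear solutions.} Put $a=L^{-1}b^{-n-1}$ and consider the free solutions
\[
z^\theta=a\Big(w_0+\beta\sum_{\iota,\pm}e^{i\theta_\iota^\pm}w_\iota^\pm\Big).
\]
They are Schwartz in $x$. By \eqref{wnorms}, for $|t|\le1$ and $1\le q\le\infty$,
\begin{equation}\label{znorms}
\|z^\theta(t)\|_q\lesssim(bL)^{-1}\qtq{and}\|z^\theta(t)\|_{\dot H^1}\lesssim b^{-1}.
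\end{equation}
Let $u^\theta$ solve \eqref{NLS} with $u^\theta(-1)=z^\theta(-1)$. Both $u^\theta$ and $z^\theta$ obey \eqref{size} with $K\lesssim b^{-1}$. We apply \eqref{str0} to their difference, placing $F(u^\theta)-F(z^\theta)$ in $R'$ and absorbing it by \eqref{holder}. This gives
\begin{equation}\label{close}
\sup_{|t|\le1}\|u^\theta(t)-z^\theta(t)\|_2\lesssim\int_{-1}^1\|F(z^\theta(t))\|_2\,dt\lesssim L^{-1-\alpha}.
\end{equation}

In view of \eqref{znorms}, it suffices to find $\theta$ and $t\in[-\frac12,t_*]$ with $\|u^\theta(t)\|_p>L^{-1}$. Suppose instead that
\begin{equation}\label{contrary}
\|u^\theta(t)\|_p\le L^{-1}\qtq{for all $\theta$ and all}t\in[-\tfrac12,t_*].
\end{equation}
For these times, interpolation with \eqref{close} gives $\|u^\theta-z^\theta\|_{2^*}\lesssim L^{-1-\alpha(1-1/\sigma)}\le L^{-1-2c}$. In particular, $\|u^\theta\|_{2^*}+\|z^\theta\|_{2^*}\lesssim L^{-1}$, and so
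\[
\|F(u^\theta)-F(z^\theta)\|_{r(1)}\lesssim L^{-1-\alpha-2c},\qquad-\tfrac12\le t\le t_*.
\]
At earlier times, \eqref{close} and Sobolev embedding give
\[
\|F(u^\theta)-F(z^\theta)\|_{r(2)}\lesssim\big(\|u^\theta\|_{2^*}+\|z^\theta\|_{2^*}\big)^\alpha\|u^\theta-z^\theta\|_2\lesssim L^{-1-\alpha}.
\]
We have $\int_{-1/2}^{t_*}|\gamma|^{-1}dt\lesssim\lambda^{-1}\log\lambda$ and $\int_{-1}^{-1/2}|\gamma|^{-2}dt\lesssim\lambda^{-2}$. Since $L\ge\lambda$ and $c<1$, \eqref{vnorms} yields
\[
\int_{-1}^{t_*}\big|\langle F(u^\theta)-F(z^\theta),v\rangle\big|\,dt\lesssim\lambda^{-2-\alpha-c},
\]
where $\langle f,g\rangle=\int f\bar g\,dx$. By \eqref{contrary} and \eqref{vnorms}, also
\[
|\langle u^\theta(t_*),v(t_*)\rangle|\lesssim\lambda^{-1-\sigma}\le\lambda^{-2-\alpha-c}.
\]
Pairing the Duhamel formula for $u^\theta(t_*)$ with $v(t_*)$, we deduce that
\[
\bigg|\langle z^\theta(-1),v(-1)\rangle\pm i\int_{-1}^{t_*}\langle F(z^\theta),v\rangle\,dt\bigg|\lesssim\lambda^{-2-\alpha-c}
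\]
uniformly in $\theta$.

Integrate the expression inside the modulus against $e(\theta)\,d\theta$. The first term disappears, and $F(z^\theta)$ becomes $a^{1+\alpha}H(w_0,\beta\mathbf w)$. By \eqref{correlation},
\[
a^{1+\alpha}L^{-1}\lesssim\lambda^{-2-\alpha-c}.
\]
On the other hand, $\alpha\le\frac43$ and $n\ge3$ give
\[
a^{1+\alpha}L^{-1}=\lambda^{-2-\alpha}b^{-(2n+3)(1+\alpha)-n-2}\ge\lambda^{-2-\alpha}b^{-9n}.
\]
Thus $b^{cn^2-9n}\lesssim1$. Since $cn>9$, this is false for large $b$, and so is \eqref{contrary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{failure}]
Rescale the solutions of Proposition \ref{inflation} by \eqref{scaling}, with $\mu^{-1-\sigma}=Lb^{1/2}$. We obtain solutions $u^b$ with Schwartz data, and times $T_b=\mu^{-2}t_b\to\infty$, such that
\begin{equation}\label{sequence}
\|u^b(0)\|_{\dot H^1}+\|u^b(0)\|_{p'}\lesssim b^{-1/2}\qtq{and}T_b^\sigma\|u^b(T_b)\|_p\gtrsim b^{1/2}.
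\end{equation}
This proves the last assertion of the theorem.

Take $\mathcal B$ so small that all its solutions obey \eqref{size} with $K=1$. For integers $m\ge1$, let
\[
\mathcal A_m=\{u_0\in\mathcal B:\ t^\sigma\|u(t)\|_p\le m\text{ for all }t\ge m\}.
\]
The set in the theorem is $\mathcal B\setminus\bigcup_m\mathcal A_m$. Each $\mathcal A_m$ is closed in $\mathcal B$, by \eqref{lipschitz} and lower semicontinuity. By Baire's theorem, it remains to show that $\mathcal A_m$ has empty interior.

Suppose that $f$ is an interior point of $\mathcal A_m$. By \eqref{sequence}, there is $g\in\mathcal B\setminus\mathcal A_m$ so small that $f+g(\cdot-y)\in\mathcal A_m$ for all $y\in\R^d$. By translation invariance, $g+f(\cdot+y)\in\mathcal A_m$. These data converge weakly to $g$ in $H^1$ as $|y|\to\infty$.

The corresponding solutions $u^y$ are bounded in $L_t^\infty H_x^1\cap S\cap R$, and their time derivatives are bounded in $L_t^\infty H_x^{-1}$. By the theorems of Rellich and Arzel\`a--Ascoli, a sequence of them converges to some $\tilde u$ in $L^2_{\mathrm{loc}}(\R^d)$, locally uniformly in time, and almost everywhere. As $F(u^y)$ is bounded in $R'$, it converges weakly there to $F(\tilde u)$. Hence $\tilde u\in S\cap R$ satisfies the Duhamel formula with data $g$, and the argument for \eqref{lipschitz} identifies it with the solution with that data. Lower semicontinuity now gives $g\in\mathcal A_m$, a contradiction.
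\end{proof}

\section{Final-state problem}

The norm $X(I)$ and Lemmas \ref{early} and \ref{late} make no reference to the time at which the data are prescribed. The only additional input needed for Theorem \ref{final} is a version of \eqref{mass}.

\begin{proof}[Proof of Theorem \ref{final}]
By time reversal, we need only consider $u_+$. We have $\|u_+\|_{\dot H^1}\le K$, $u_+\in L^2$, and
\begin{equation}\label{duhamel+}
u(t)=e^{it\Delta}u_+\pm i\int_{+\infty}^te^{i(t-s)\Delta}F(u(s))\,ds.
\end{equation}
Since $\nabla u\in R(\R)$, the difference $\delta_hu$ belongs to $R(\R)$ for every $h\in\R^d$. It is a difference of two solutions obeying \eqref{size}. The proof of \eqref{lipschitz}, started from $t=+\infty$, therefore gives
\[
\|\delta_hu\|_{L_t^\infty L_x^2}+\|\delta_hu\|_{R(\R)}\lesssim_K\|\delta_hu_+\|_2\le2\|u_+\|_2.
\]
As $|h|\to\infty$, we have $\delta_hu\to-u$ in the sense of distributions. Thus \eqref{mass} holds with $u_+$ in place of $u_0$.

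We now solve the truncated equation in the form \eqref{duhamel+}, with final state $\psi$. Because \eqref{str0} and \eqref{str1} allow $s_0=+\infty$, the proof of Lemma \ref{truncated} applies and gives the same bounds with $u_+$ in place of $u_0$. The rescaling \eqref{scaling} acts on final states as it does on initial data. In Proposition \ref{iteration}, we apply \eqref{step} first on the interval with endpoint $s_0=+\infty$, taking $z(t)=e^{it\Delta}\psi$, and then proceed to the left. This proves the theorem for $\sigma>1$, together with the analogue of Proposition \ref{iteration}(b). For $\sigma\le1$, the argument of Section \ref{integrable} applies with $\psi_\lambda=u_+-\pi_\lambda u_+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} T.~Cazenave and F.~B. Weissler. Asymptotically self-similar global solutions of the nonlinear Schr\"odinger and heat equations. \emph{Math. Z.}, 228:83--120, 1998.

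\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$. \emph{Ann. of Math.}, 167:767--865, 2008.

\bibitem{Dodson} B.~Dodson. Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 52:139--180, 2019.

\bibitem{EGG} M.~B. Erdo\u gan, M.~Goldberg, and W.~R. Green. Counterexamples to $L^p$ boundedness of wave operators for classical and higher order Schr\"odinger operators. arXiv:2206.12929.

\bibitem{FKVZ} C.~Fan, R.~Killip, M.~Vi\c san, and Z.~Zhao. Dispersive decay for the mass-critical nonlinear Schr\"odinger equation. \emph{Math. Z.}, 311:Paper No.~21, 2025.

\bibitem{FSZ} C.~Fan, G.~Staffilani, and Z.~Zhao. On decaying properties of nonlinear Schr\"odinger equations. arXiv:2211.03124.

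\bibitem{FZ} C.~Fan and Z.~Zhao. Decay estimates for nonlinear Schr\"odinger equations. arXiv:2007.04491.

\bibitem{GV} M.~Goldberg and M.~Vi\c san. A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions. \emph{Comm. Math. Phys.}, 266:211--238, 2006.

\bibitem{GHS} Z.~Guo, C.~Huang, and L.~Song. Pointwise decay of solutions to the energy critical nonlinear Schr\"odinger equations. arXiv:2205.05244.

\bibitem{JSL} B.~Jiang, J.~Shen, and K.~Li. Dispersive decay for the inter-critical nonlinear Schr\"odinger equation in $\R^3$. arXiv:2512.20683.

\bibitem{JL} T.~Jiang and K.~Li. Strong and weak-type dispersive estimates for the energy-critical nonlinear Schr\"odinger equation with an inverse-square potential. arXiv:2609.07585.

\bibitem{JSS} J.-L. Journ\'e, A.~Soffer, and C.~D. Sogge. Decay estimates for Schr\"odinger operators. \emph{Comm. Pure Appl. Math.}, 44:573--604, 1991.

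\bibitem{Kato} T.~Kato. On nonlinear Schr\"odinger equations. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 46:113--129, 1987.

\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{KM} C.~E. Kenig and F.~Merle. Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case. \emph{Invent. Math.}, 166:645--675, 2006.

\bibitem{KV} R.~Killip and M.~Vi\c san. The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher. \emph{Amer. J. Math.}, 132:361--424, 2010.

\bibitem{KVclay} R.~Killip and M.~Vi\c san. Nonlinear Schr\"odinger equations at critical regularity. In \emph{Evolution Equations}, Clay Math. Proc. 17. Amer. Math. Soc., 2013.

\bibitem{Kowalski} M.~Kowalski. Dispersive decay for the energy-critical nonlinear Schr\"odinger equation. arXiv:2411.01466.

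\bibitem{LS} J.-E. Lin and W.~A. Strauss. Decay and scattering of solutions of a nonlinear Schr\"odinger equation. \emph{J. Funct. Anal.}, 30:245--263, 1978.

\bibitem{QS} J.~Qian and M.~Song. Dispersive decay for the mass-critical Schr\"odinger equation when $d\ge3$. arXiv:2607.22054.

\bibitem{RV} E.~Ryckman and M.~Vi\c san. Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$. \emph{Amer. J. Math.}, 129:1--60, 2007.

\bibitem{SZ} Q.~Su and Z.~Zhao. Scattering below the ground state for the three-dimensional focusing energy-critical NLS. arXiv:2609.30228.

\bibitem{TV} T.~Tao and M.~Vi\c san. Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions. \emph{Electron. J. Differential Equations}, No.~118, 2005.

\bibitem{Tartar} L.~Tartar. Interpolation non lin\'eaire et r\'egularit\'e. \emph{J. Funct. Anal.}, 9:469--489, 1972.

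\bibitem{Visan} M.~Vi\c san. The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions. \emph{Duke Math. J.}, 138:281--374, 2007.

\end{thebibliography}

\end{document}
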